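\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheoremstyle{numfirst}{}{}{\itshape}{}{\bfseries}{.}{ }{(\thmnumber{#2}) \thmname{#1}}
\theoremstyle{numfirst}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\subhead}[1]{\par\medskip\refstepcounter{theorem}\noindent\textbf{(\thetheorem) #1.}\ }
\numberwithin{equation}{theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbf E\,}
\newcommand{\PP}{\mathbf{Pr}\,}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title[Sharp bounds for the number of vertices of a polytope]{Sharp bounds for the number of vertices of a polytope containing an intersection of slabs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barvinok proved that a polytope in $\R^n$ which contains an intersection of $\alpha n$ symmetric slabs of width at least $2$ and lies in the ball of radius $\beta\sqrt n$ has at least $e^{\gamma n}$ vertices, where $\gamma=\gamma(\alpha,\beta)>0$. The best $\gamma$ was known up to a constant factor. We find it exactly for $\alpha=1$ and every $\beta\ge 1$, and asymptotically, uniformly in $\beta$, both as $\alpha\to1$ and as $\alpha\to\infty$. In the last case $1/(2\beta^2\gamma)=2\ln\alpha-\ln\ln\alpha+O(\ln\ln\ln\alpha)$. As applications, we obtain explicit bounds for the number of vertices of a centrally symmetric polytope and for the number of perfect matchings in a cubic graph without small cuts.
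\end{abstract}

\maketitle

\section{Introduction and main results}

We work in $\R^n$ with the usual scalar product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. Balls are centered at the origin, and $v(P)$ stands for the number of vertices of a polytope $P$.

Let $\alpha,\beta\ge1$. We call a polytope $P\subset\R^n$ \emph{$(\alpha,\beta)$-admissible} if it lies in the ball of radius $\beta\sqrt n$ and contains a set
$$K=\bigl\{x\in\R^n:\ |\langle x,u_i\rangle|\le1\ \text{ for }\ i=1,\dots,m\bigr\},\qquad\text{where}\quad m\le\alpha n\ \text{ and }\ \|u_i\|\le1 .$$
Let
$$\gamma^*(\alpha,\beta)=\inf\ \frac{\ln v(P)}{n},$$
the infimum being over all $n$ and all $(\alpha,\beta)$-admissible $P\subset\R^n$. Direct powers of an admissible polytope are admissible, so the infimum does not change if we discard small $n$.

The main theorem of Barvinok \cite{Ba13} says that $\gamma^*(\alpha,\beta)>0$. The exponent supplied by his proof is about $0.03$ for $\alpha=\beta=1$. It has order $1/(\beta^2\ln\beta)$ for fixed $\alpha$ and large $\beta$, and is asymptotic to $1/(4\beta^2\ln\alpha)$ for fixed $\beta$ and large $\alpha$. A remark of Rudelson recorded in \cite{Ba13} points to a second proof, through the volume estimates of Gluskin \cite{Gl88}. Milo \cite{Mi25} used those estimates to refine the Figiel--Lindenstrauss--Milman inequality \cite{F+77}. His argument yields $\gamma^*(\alpha,\beta)\ge c/\bigl(\beta^2\ln(1+\alpha)\bigr)$ with an unspecified absolute constant $c>0$, and this is the right order of magnitude. Our subject is the value of $\gamma^*$ itself.

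For $0\le t\le1$, let
$$I(t)=\frac{1+t}2\ln(1+t)+\frac{1-t}2\ln(1-t)=\sum_{j\ge1}\frac{t^{2j}}{2j(2j-1)},\qquad\text{so that}\quad I(1)=\ln2 .$$
Our main result is as follows.

\begin{theorem}\label{main}
Let $\alpha,\beta\ge1$.
\begin{enumerate}
\item We have
$$\gamma^*(1,\beta)=I(1/\beta).$$
More generally,
$$\theta\, I(\theta^2/\beta)\ \le\ \gamma^*(\alpha,\beta)\ \le\ I(1/\beta),\qquad\text{where}\quad\theta=1-\sqrt{1-1/\alpha}.$$
\item Let $w>0$ be the solution of $we^w=8\alpha^2/\pi$. Then
$$\gamma^*(\alpha,\beta)\ \ge\ \frac1{2\beta^2(w+3)}\ \ge\ \frac1{4\beta^2(2+\ln\alpha)} .$$
\item There are absolute constants $C$ and $\alpha_0$ such that for $\alpha\ge\alpha_0$ and all $\beta\ge1$
$$2\ln\alpha-\ln\ln\alpha-2\ln\ln\ln\alpha-C\ \le\ \frac1{2\beta^2\gamma^*(\alpha,\beta)}\ \le\ 2\ln\alpha-\ln\ln\alpha+4 .$$
\end{enumerate}
\end{theorem}

The function $I(t)/t^2$ is continuous and positive on $[0,1]$, so Part (1) implies that $\gamma^*(\alpha,\beta)/I(1/\beta)\to1$ as $\alpha\to1$, uniformly in $\beta$. Part (3) shows that the constant $1/4$ in Part (2) cannot be increased. For comparison, with $\beta$ fixed, the exponent of \cite{Ba13} corresponds to $2\ln\alpha+4\ln\ln\alpha+O(1)$ on the right hand side of Part (3).

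Part (2) comes from a more general bound, which allows any number of one-sided inequalities, normals of any length and a ball of any radius. Let $\Psi(s)=\PP(|\xi|\ge s)$, where $\xi$ is a standard Gaussian random variable, and let $a_+=\max\{a,0\}$.

\begin{theorem}\label{general}
Let $u_1,\dots,u_f\in\R^n$ be non-zero vectors, and let $P$ be a polytope which lies in the ball of radius $R$ and contains the set
$$K=\bigl\{x\in\R^n:\ \langle x,u_i\rangle\le1\ \text{ for }\ i=1,\dots,f\bigr\}.$$
Define $r>0$ by
$$r^2=\frac1n\int_0^\infty\Biggl(n-\sum_{i=1}^f\Psi\biggl(\frac1{\|u_i\|\sqrt t}\biggr)\Biggr)_+^2\,dt .$$
Then $r<R$ and
$$v(P)\ \ge\ \Bigl(1-\frac{r^2}{R^2}\Bigr)^{-n/2}\ \ge\ \exp\Bigl\{\frac{nr^2}{2R^2}\Bigr\}.$$
In particular,
\begin{equation}\label{trace}
\ln v(P)\ \ge\ \frac{n^3}{2R^2\bigl(\|u_1\|^2+\dots+\|u_f\|^2\bigr)} .
\end{equation}
\end{theorem}

Thus $P$ needs about as many vertices as it would if it contained the ball of radius $r$.

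We do not determine $\gamma^*(\alpha,\beta)$ for any fixed $\alpha>1$. Nor do we know whether the term $2\ln\ln\ln\alpha$ in Theorem \ref{main} is needed. It comes from the logarithmic factor in the known upper bounds for the density of a covering of the sphere by caps. For moderate $\alpha$, it is natural to ask whether $\gamma^*(\alpha,\beta)\ge1/(2\alpha\beta^2)$, which would be a counterpart of the theorem of Ball and Prodromou \cite{BP09} on quadratic forms on sections of the cube. Theorem \ref{main} confirms this for $\alpha=1$ and for large $\alpha$, and \eqref{trace} gives one half of it for every $\alpha$.

We now revisit the two applications considered in \cite{Ba13}. The first concerns polytopes with $P=-P$.

\begin{corollary}\label{symmetric}
Let $\alpha\ge1$ and let $P$ be a centrally symmetric polytope of dimension $n$ with at most $2\alpha n$ facets. Then, with $\theta=1-\sqrt{1-1/\alpha}$,
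$$\ln v(P)\ \ge\ n\cdot\max\Bigl\{\theta\,I(\theta^2),\ \frac1{4(2+\ln\alpha)}\Bigr\}.$$
\end{corollary}

The second concerns graphs. For a set $U$ of vertices of a graph, $\delta(U)$ denotes the set of edges joining $U$ to its complement.

\begin{corollary}\label{cubic}
Let $G=(V,E)$ be a simple $3$-regular graph such that $|\delta(U)|\ge4$ whenever $2\le|U|\le|V|-2$. Then $G$ has at least $e^{|V|/150}>2^{|V|/104}$ perfect matchings.
\end{corollary}

Under the same hypothesis, \cite{Ba13} gives an exponential bound with an unspecified base. The bound $2^{|V|/3656}$ of Esperet, Kardo\v s, King, Kr\'al' and Norine \cite{E+11} is smaller, but holds for all bridgeless cubic graphs.

The lower bounds are proved in Sections 2 and 3, the upper bounds in Section 4, and the corollaries in Section 5.

Here is an outline. When $\alpha$ is close to $1$, we follow \cite{Ba13} in maximizing a random linear function over $P$, but we replace the Gaussian measure by a measure adapted to $K$, which behaves like the uniform measure on the vertices of a cube. We find it by minimizing a potential and counting the negative eigenvalues of its Hessian. Trading a few uncolored coordinates for concentration is an idea from discrepancy theory, see \cite{BG17} and \cite{Bn19}, and so is the minimax passage from points to measures, see \cite{D+16}. A count of Hessian eigenvalues also occurs in the topological Figiel--Lindenstrauss--Milman theorem of Frick, Hosseini, Myzelev, Narnapatti and Vasileuski, see the account in \cite{Zh26}.

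For general $\alpha$, we run a Brownian motion in $K$ which sticks to every face that it meets. This is the continuous version of the walk of Lovett and Meka \cite{LM15}. We follow the largest entropy of a representation of the moving point as a convex combination of the vertices of $P$. This entropy lies between $0$ and $\ln v(P)$, and it decreases on average at a definite rate as long as the face carrying the point has large dimension.

The upper bounds use Shannon's random coding argument and the coverings of the sphere by B\"or\"oczky and Wintsche \cite{BW03}.

\section{Proof of the lower bound in Part (1) of Theorem \ref{main}}

We use two elementary facts. The function $s\mapsto\ln\cosh\sqrt s$ is concave on $[0,\infty)$, and hence
$$\prod_{i=1}^m\cosh a_i\ \le\ \Bigl(\cosh\frac{\|a\|}{\sqrt m}\Bigr)^m\qquad\text{for}\quad a\in\R^m .$$
Also, $\sup_{\lambda\ge0}\,(\lambda t-\ln\cosh\lambda)=I(t)$ for $0\le t\le1$.

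\begin{lemma}\label{measure}
Let $L\subset\R^m$ be a subspace of codimension $d$, let $Q=L\cap[-1,1]^m$ and let $0<\theta<1$. Then there is a random vector $z$ with values in the set
$$Q'=\Bigl\{z\in Q:\ \|z\|^2\ge m-\frac d{1-\theta}\Bigr\}$$
such that
\begin{equation}\label{laplace}
\EE\exp\{\theta\langle a,z\rangle\}\ \le\ \prod_{i=1}^m(\cosh a_i)^\theta\qquad\text{for all}\quad a\in\R^m .
\end{equation}
\end{lemma}

\begin{proof}
Let $g_a(z)=\exp\{\theta\langle a,z\rangle\}\prod_i(\cosh a_i)^{-\theta}$. We fix vectors $a^1,\dots,a^q\in\R^m$ with no zero coordinates and numbers $c_1,\dots,c_q\ge0$ summing to $1$. We claim that
\begin{equation}\label{point}
\sum_{j=1}^q c_j\,g_{a^j}(z)\le1\qquad\text{for some}\quad z\in Q' .
\end{equation}
Let $b_{ji}=\tanh a^j_i$, so that $0<|b_{ji}|<1$, and let
$$\Phi(z)=\sum_{j=1}^q\Phi_j(z),\qquad\text{where}\quad\Phi_j(z)=c_j\prod_{i=1}^m(1+b_{ji}z_i)^\theta .$$
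This function is smooth in a neighborhood of the cube, and $\Phi(0)=1$. By convexity, $e^{as}\le\cosh a+s\sinh a$ for $|s|\le1$, so $\sum_jc_jg_{a^j}\le\Phi$ on the cube. Let $z$ be a minimum point of $\Phi$ on $Q$. Then $\Phi(z)\le1$, and it remains to check that $z\in Q'$.

Let $A=\{i:\ |z_i|<1\}$ and $k=|A|$. We may assume that $k>0$. Consider the $k\times k$ matrix $C$ with entries
$$C_{il}=\sum_{j=1}^q\Phi_j(z)\,\frac{b_{ji}}{1+b_{ji}z_i}\cdot\frac{b_{jl}}{1+b_{jl}z_l}\qquad\text{for}\quad i,l\in A,$$
and let $D$ be its diagonal part. Then $C$ is positive semidefinite and $D$ is positive definite. The Hessian of $\Phi$ at $z$ in the variables indexed by $A$ is $\theta^2C-\theta D$. The matrix $D^{-1/2}CD^{-1/2}$ is positive semidefinite with trace $k$, so at most $\theta k$ of its eigenvalues are greater than or equal to $1/\theta$. Hence the Hessian is negative definite on a subspace of $\R^A$ of dimension at least $(1-\theta)k$.

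Since $z$ is a minimum point, the Hessian is positive semidefinite on $L\cap\R^A$, which has codimension at most $d$ in $\R^A$. Therefore $(1-\theta)k\le d$, and $\|z\|^2\ge m-k\ge m-d/(1-\theta)$. This proves \eqref{point}.

Because \eqref{point} holds for every choice of the $c_j$, no hyperplane strictly separates the convex hull of the compact set
$$\bigl\{\bigl(g_{a^1}(z),\dots,g_{a^q}(z)\bigr):\ z\in Q'\bigr\}$$
from the set $(-\infty,1]^q$. Hence there is a probability measure on $Q'$ satisfying \eqref{laplace} for $a=a^1,\dots,a^q$. The set of probability measures on $Q'$ is weakly compact, so one measure satisfies \eqref{laplace} for all $a$ with no zero coordinates. By continuity, it does so for all $a$.
\end{proof}

\subhead{Proof of the bound}
Let $P\subset\R^n$ be $(\alpha,\beta)$-admissible, with vertex set $W$. We fix any $\theta$ with $0<\theta<1-\sqrt{1-1/\alpha}$.

Let $U$ be the $m\times n$ matrix with rows $u_1,\dots,u_m$. Since $K$ is bounded, $U$ has rank $n$. Its range $L$ has codimension $d=m-n$, and
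$$d\le(1-1/\alpha)\,m\le(1-\theta)^2m .$$
Lemma \ref{measure} gives a random vector $z\in L\cap[-1,1]^m$ which satisfies \eqref{laplace} and $\|z\|^2\ge\theta m$. Let $S=U^TU$. Then $J=US^{-1/2}$ is an isometry of $\R^n$ onto $L$. We define random vectors $y,x\in\R^n$ by
$$Jy=z\qquad\text{and}\qquad x=S^{-1/2}y .$$
We have $Ux=z$, so $x\in K\subset P$. For $a\in\R^n$ we have $\langle a,y\rangle=\langle Ja,z\rangle$ and $\|Ja\|=\|a\|$, so
\begin{equation}\label{ylaplace}
\EE\exp\{\theta\langle a,y\rangle\}\ \le\ \Bigl(\cosh\frac{\|a\|}{\sqrt m}\Bigr)^{\theta m}.
\end{equation}

First, we estimate $\EE\langle x,y\rangle$. Averaging \eqref{ylaplace} over $\pm a$ and comparing the terms of second order at $a=0$, we get $\EE\langle a,y\rangle^2\le\|a\|^2/\theta$. Let $e_1,\dots,e_n$ be an orthonormal basis of eigenvectors of $S$, with eigenvalues $s_1,\dots,s_n>0$, and let $\sigma_j=\EE\langle e_j,y\rangle^2$. Then
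$$\sigma_j\le\frac1\theta,\qquad\sum_j\sigma_j=\EE\|z\|^2\ge\theta m\qquad\text{and}\qquad\sum_js_j=\sum_i\|u_i\|^2\le m .$$
By the H\"older inequality,
$$(\theta m)^3\ \le\ \Bigl(\sum_j\sigma_j\Bigr)^3\ \le\ \Bigl(\sum_j\frac{\sigma_j}{\sqrt{s_j}}\Bigr)^2\Bigl(\sum_j\sigma_js_j\Bigr)\ \le\ \bigl(\EE\langle x,y\rangle\bigr)^2\,\frac m\theta ,$$
and so $\EE\langle x,y\rangle\ge\theta^2m$.

Next, $x\in P$ implies that $\langle x,y\rangle\le\max_{p\in W}\langle p,y\rangle$. Every $p\in W$ satisfies $\|p\|\le\beta\sqrt n\le\beta\sqrt m$. By the Jensen inequality and \eqref{ylaplace}, for every $\lambda\ge0$ we have
$$\exp\{\lambda\theta^3m\}\ \le\ \EE\exp\{\lambda\theta\langle x,y\rangle\}\ \le\ \sum_{p\in W}\EE\exp\{\theta\langle\lambda p,y\rangle\}\ \le\ v(P)\,(\cosh\lambda\beta)^{\theta m}.$$
Consequently,
$$\ln v(P)\ \ge\ \theta m\,\sup_{\lambda\ge0}\bigl(\lambda\theta^2-\ln\cosh\lambda\beta\bigr)=\theta m\,I(\theta^2/\beta)\ \ge\ \theta n\,I(\theta^2/\beta).$$
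We finish by letting $\theta$ increase to $1-\sqrt{1-1/\alpha}$. \qed

\section{Proofs of Theorem \ref{general} and of Part (2) of Theorem \ref{main}}

We start with the entropy function of a polytope.

\begin{lemma}\label{entropy}
Let $P\subset\R^n$ be a polytope with non-empty interior which lies in the ball of radius $R$. There is a smooth function $F$ on the interior of $P$ such that $-\ln v(P)\le F\le0$ and
$$\tr\bigl(\Pi\,\nabla^2F(x)\bigr)\ \ge\ \frac{(\rank\Pi)^2}{R^2-\|x\|^2}$$
for every interior point $x$ and every orthogonal projection $\Pi$.
\end{lemma}

\begin{proof}
Let $W$ be the vertex set of $P$. For $y\in\R^n$, let
$$\Lambda(y)=\ln\sum_{p\in W}e^{\langle p,y\rangle}\qquad\text{and}\qquad\mu_y(p)=e^{\langle p,y\rangle-\Lambda(y)}\quad\text{for}\quad p\in W .$$
Then $\mu_y$ is a probability distribution on $W$ with mean $\nabla\Lambda(y)$ and covariance matrix $\nabla^2\Lambda(y)$, and this matrix is positive definite.

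If $x$ is an interior point of $P$, then $\langle x,y\rangle-\Lambda(y)\to-\infty$ as $\|y\|\to\infty$. Hence this function of $y$ attains its maximum $F(x)$ at a unique point $y=y(x)$. We have $\nabla\Lambda(y)=x$, and $y(x)$ is smooth by the inverse function theorem. Since $F(x)=\sum_p\mu_y(p)\ln\mu_y(p)$, we get $-\ln v(P)\le F\le0$.

Furthermore, $\nabla F(x)=y(x)$, and so $\nabla^2F(x)=C^{-1}$, where $C=\nabla^2\Lambda(y)$. Note that
$$\tr C=\sum_{p\in W}\mu_y(p)\|p\|^2-\|x\|^2\ \le\ R^2-\|x\|^2 .$$
The Cauchy--Schwarz inequality for the matrices $C^{1/2}\Pi$ and $C^{-1/2}\Pi$ gives
$$(\tr\Pi)^2\ \le\ \tr(\Pi C)\,\tr(\Pi C^{-1})\ \le\ (\tr C)\,\tr(\Pi C^{-1}),$$
and the lemma follows.
\end{proof}

\subhead{The walk}
Let $K$ be as in Theorem \ref{general}. It is compact and contains the origin in its interior. We say that an index $i$ is \emph{active} at $x\in K$ if $\langle x,u_i\rangle=1$. Let $\Pi(x)$ be the orthogonal projection onto the orthogonal complement of the span of those $u_i$ for which $i$ is active at $x$.

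Let $B_t$ be the standard Brownian motion in $\R^n$. We set $\tau_0=0$ and $X_0=0$, and define recursively
$$X_t=X_{\tau_j}+\Pi(X_{\tau_j})\,(B_t-B_{\tau_j})\qquad\text{for}\quad\tau_j\le t\le\tau_{j+1},$$
where $\tau_{j+1}$ is the first time after $\tau_j$ at which a new index becomes active. If there is no such time, then $\tau_{j+1}=\infty$. An active index stays active, so there are at most $f+1$ stages. Thus $X_t$ is a continuous martingale with values in $K$, and
$$X_t=\int_0^t\Pi(X_s)\,dB_s .$$
Let $k_t=\rank\Pi(X_t)$. The stochastic calculus used below can be found in \cite{RY99}.

\begin{lemma}\label{dimension}
For every $t>0$ we have
$$\EE k_t\ \ge\ D(t),\qquad\text{where}\quad D(t)=\Biggl(n-\sum_{i=1}^f\Psi\biggl(\frac1{\|u_i\|\sqrt t}\biggr)\Biggr)_+ .$$
\end{lemma}

\begin{proof}
The process $\langle X_t,u_i\rangle$ is a continuous martingale which starts at $0$ and has quadratic variation at most $t\|u_i\|^2$ at time $t$. By the Dambis--Dubins--Schwarz theorem, it is a one-dimensional Brownian motion $b_s$ evaluated at this quadratic variation. By the reflection principle,
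$$\PP\bigl(i\text{ is active at }X_t\bigr)\ \le\ \PP\Bigl(\max_{s\le t\|u_i\|^2}b_s\ge1\Bigr)=\Psi\biggl(\frac1{\|u_i\|\sqrt t}\biggr).$$
It remains to note that $k_t\ge0$, and that $n-k_t$ does not exceed the number of active indices.
\end{proof}

\subhead{Proof of Theorem \ref{general}}
Let
$$h(t)=\frac1n\int_0^tD(s)^2\,ds,\qquad\text{so that}\quad h(t)\to r^2\quad\text{as}\quad t\to\infty .$$
By the It\^o isometry, Lemma \ref{dimension} and the inequality $D\le n$,
\begin{equation}\label{norm}
R^2\ \ge\ \EE\|X_t\|^2=\int_0^t\EE k_s\,ds\ \ge\ h(t).
\end{equation}
Let $R_1>R$, and let $F$ be the function of Lemma \ref{entropy} for the polytope $(R_1/R)P$. This polytope contains $K$ in its interior, so $F$ and its derivatives are bounded on $K$. By the It\^o formula and Lemma \ref{entropy}, for every $T>0$ we have
$$\ln v(P)\ \ge\ \EE F(X_T)-F(0)=\frac12\int_0^T\EE\tr\bigl(\Pi(X_t)\nabla^2F(X_t)\bigr)\,dt\ \ge\ \frac12\int_0^T\EE\frac{k_t^2}{R_1^2-\|X_t\|^2}\,dt .$$
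By the Cauchy--Schwarz inequality, Lemma \ref{dimension} and \eqref{norm},
$$\EE\frac{k_t^2}{R_1^2-\|X_t\|^2}\ \ge\ \frac{(\EE k_t)^2}{R_1^2-\EE\|X_t\|^2}\ \ge\ \frac{n\,h'(t)}{R_1^2-h(t)} .$$
Hence
$$\ln v(P)\ \ge\ -\frac n2\ln\Bigl(1-\frac{h(T)}{R_1^2}\Bigr).$$
We let $T\to\infty$ and $R_1\to R$. Since $v(P)$ is finite, we obtain both $r<R$ and the first assertion of the theorem.

To deduce \eqref{trace}, we check that $s^2\Psi(s)\le1/3$ for all $s>0$. Let $\varphi$ be the standard Gaussian density. At a maximum point of $s^2\Psi(s)$ we have $\Psi(s)=s\varphi(s)$, and the maximum value is $s^3\varphi(s)$. The ratio $\Psi/\varphi$ is decreasing, and at $s_0=1.194$ we have
$$\Psi(s_0)<0.233<s_0\varphi(s_0).$$
So the maximum point is smaller than $s_0$. Since $s^3\varphi(s)$ increases on $[0,\sqrt3]$, the maximum value is smaller than $s_0^3\varphi(s_0)=0.3329\ldots<1/3$.

Writing $\Sigma=\sum_i\|u_i\|^2$, we conclude that
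$$r^2\ \ge\ \frac1n\int_0^\infty\Bigl(n-\frac{t\Sigma}3\Bigr)_+^2\,dt=\frac{n^2}{\Sigma},$$
which gives \eqref{trace}. \qed

\subhead{Proof of Part (2) of Theorem \ref{main}}
Let $P$ be $(\alpha,\beta)$-admissible. We apply Theorem \ref{general} to the non-zero vectors among $\pm u_1,\dots,\pm u_m$, with $R=\beta\sqrt n$. Substituting $t=1/s$, we get
$$\frac{r^2}n\ \ge\ \int_0^\infty\bigl(1-2\alpha\Psi(\sqrt s)\bigr)_+^2\,\frac{ds}{s^2}.$$
The standard estimate $\Psi(s)\le2\varphi(s)/s$ shows that
$$2\alpha\Psi(\sqrt s)\ \le\ \sqrt{\frac{8\alpha^2}{\pi se^s}}=\sqrt{\frac{we^w}{se^s}}\ \le\ e^{-(s-w)/2}\qquad\text{for}\quad s\ge w .$$
Let $M$ be the larger of two independent exponential random variables with mean $2$. Then $\EE M=3$, and $\PP(w+M\le s)=\bigl(1-e^{-(s-w)/2}\bigr)^2$ for $s\ge w$. Therefore,
$$\frac{r^2}n\ \ge\ \int_w^\infty\PP(w+M\le s)\,\frac{ds}{s^2}=\EE\frac1{w+M}\ \ge\ \frac1{w+3},$$
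and
$$\ln v(P)\ \ge\ \frac{nr^2}{2R^2}\ \ge\ \frac n{2\beta^2(w+3)} .$$
Finally, $w\le1+2\ln\alpha$, because $(1+2\ln\alpha)\,e\alpha^2\ge8\alpha^2/\pi$. \qed

\section{Constructions and the end of the proof of Theorem \ref{main}}

\subhead{Proof of the upper bound in Part (1)}
Our goal is to enclose the cube $[-1,1]^n$ in a polytope with few vertices, all of which lie in $\{-\beta,\beta\}^n$. Such a polytope is $(\alpha,\beta)$-admissible for every $\alpha\ge1$.

For $y\in\R^n$, let $\|y\|_1=\sum_i|y_i|$ and
$$T_y=\bigl\{\sigma\in\{-1,1\}^n:\ \beta\langle\sigma,y\rangle\ge\|y\|_1\bigr\}.$$
Let $k=\lfloor n(1-1/\beta)/2\rfloor$. We claim that $|T_y|\ge\binom nk/n$. Changing the signs of coordinates, we may assume that all $y_i\ge0$. If $\sigma$ has exactly $k$ negative coordinates, then the average of $\langle\sigma',y\rangle$ over the $n$ cyclic shifts $\sigma'$ of $\sigma$ is
$$(1-2k/n)\,\|y\|_1\ \ge\ \|y\|_1/\beta .$$
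So the orbit of every such $\sigma$ under cyclic shifts meets $T_y$, and the claim follows.

Affine halfspaces cut out at most $2\sum_{i=0}^n\binom{M-1}i\le2M^n$ different subsets from a set of $M$ points in $\R^n$, see \cite{Co65}. Hence there are at most $2^{n^2+1}$ different sets $T_y$. Let
$$p=\frac1{n2^n}\binom nk\qquad\text{and}\qquad N=\Bigl\lceil\frac{2n^2}p\Bigr\rceil,$$
and let us sample $\sigma_1,\dots,\sigma_N$ from $\{-1,1\}^n$ uniformly and independently. The probability that the sample misses some $T_y$ is at most $2^{n^2+1}e^{-2n^2}<1$.

We fix a sample which meets every $T_y$, and let $P$ be the convex hull of $\beta\sigma_1,\dots,\beta\sigma_N$. Then $\max_{x\in P}\langle x,y\rangle\ge\|y\|_1$ for all $y$, which means that $P$ contains the cube. By Stirling's formula, $n^{-1}\ln N\to I(1/\beta)$ as $n\to\infty$. Thus $\gamma^*(\alpha,\beta)\le I(1/\beta)$. Together with Section 2, this proves Part (1). \qed

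\subhead{Coverings by caps}
For $0<t<1$, let $\omega_n(t)$ be the normalized measure of a cap $\{x:\ \langle x,u\rangle\ge t\}$ of the unit sphere in $\R^n$, where $u$ is a unit vector. For $n\ge4$ we have
\begin{equation}\label{cap}
\omega_n(t)=c_n\int_t^1(1-s^2)^{(n-3)/2}\,ds,\qquad\text{where}\quad c_n\ge c\sqrt n
\end{equation}
and $c>0$ is an absolute constant. B\"or\"oczky and Wintsche \cite{BW03} proved that for $n\ge4$ and any $0<t<1$ the sphere can be covered by such caps so that no point is covered more than $400\,n\ln n$ times. The number of caps in this covering is therefore at most
\begin{equation}\label{cover}
\frac{400\,n\ln n}{\omega_n(t)} ,
\end{equation}
and the convex hull of their centers contains the ball of radius $t$.

\begin{lemma}\label{upper}
There is an absolute constant $C_0$ such that if $\rho\ge2$ and $\alpha\ge\max\{1,\ C_0\,\rho\,e^{\rho^2/2}\ln\rho\}$, then
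$$\gamma^*(\alpha,\beta)\ \le\ \frac1{2\beta^2(\rho^2-1)}\qquad\text{for all}\quad\beta\ge1 .$$
\end{lemma}

\begin{proof}
Let $b=\lceil\rho^4\rceil$ and $q=(\rho+1/\rho)^2/b$. Then $q<1/2$, $bq\le\rho^2+3$ and $bq^2\le3$. We restrict the integral in \eqref{cap} to the interval from $\rho/\sqrt b$ to $\sqrt q$, which has length $1/(\rho\sqrt b)$. Using that $\ln(1-q)\ge-q-q^2$, we obtain
$$\omega_b\Bigl(\frac\rho{\sqrt b}\Bigr)\ \ge\ \frac c\rho\,(1-q)^{b/2}\ \ge\ \frac{c\,e^{-3}}\rho\,e^{-\rho^2/2}.$$
By \eqref{cover}, for a suitable $C_0$ the unit sphere in $\R^b$ is covered by at most $\alpha b$ caps with $t=\rho/\sqrt b$. Let $u_i$ be their centers. For every $x\in\R^b$ there is an $i$ with $\langle x,u_i\rangle\ge\rho\|x\|/\sqrt b$. Hence the set
$$K_0=\bigl\{x\in\R^b:\ |\langle x,u_i\rangle|\le1\ \text{ for all }i\bigr\}$$
lies in the ball of radius $\sqrt b/\rho$.

Let $n$ be a multiple of $b$, and let $K\subset\R^n$ be the direct product of $n/b$ copies of $K_0$. Then $K$ is defined by at most $\alpha n$ slabs with unit normals, and it lies in the ball of radius $\sqrt n/\rho$.

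Now we apply \eqref{cover} in $\R^n$ with $t=1/(\beta\rho)$. Let $P$ be the convex hull of the centers of the caps, dilated by the factor $\beta\sqrt n$. Then $P$ contains the ball of radius $\sqrt n/\rho$, so it contains $K$ and is $(\alpha,\beta)$-admissible. By \eqref{cap}, for fixed $t$ we have $n^{-1}\ln\omega_n(t)\to\frac12\ln(1-t^2)$ as $n\to\infty$. Therefore,
$$\gamma^*(\alpha,\beta)\ \le\ -\frac12\ln\Bigl(1-\frac1{\beta^2\rho^2}\Bigr)\ \le\ \frac1{2(\beta^2\rho^2-1)}\ \le\ \frac1{2\beta^2(\rho^2-1)},$$
as claimed.
\end{proof}

\subhead{Proof of Part (3)}
Since $\alpha\ln\alpha\le8\alpha^2/\pi$, the number $w$ of Part (2) satisfies $w\ge\ln\alpha$. Hence, for $\alpha>1$,
$$w=\ln\frac{8\alpha^2}\pi-\ln w\ \le\ 2\ln\alpha-\ln\ln\alpha+1,$$
and the right hand inequality of Part (3) follows from Part (2).

For the left hand inequality, we choose a constant $C_1\ge0$ with $e^{C_1/2}\ge\sqrt2\,C_0$ and define $\rho>0$ by
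$$\rho^2=2\ln\alpha-\ln\ln\alpha-2\ln\ln\ln\alpha-C_1 .$$
(The same expansion appears in \cite[Section 4.1]{Mi26} as a bound for the inradius of a random Gaussian polytope.) For large $\alpha$ we have $2\le\rho\le\sqrt{2\ln\alpha}$ and $\ln\rho\le\ln\ln\alpha$, and so
$$C_0\,\rho\,e^{\rho^2/2}\ln\rho\ \le\ \sqrt2\,C_0\,e^{-C_1/2}\,\alpha\ \le\ \alpha .$$
Lemma \ref{upper} now gives the inequality with $C=C_1+1$. \qed

\section{Proofs of Corollaries \ref{symmetric} and \ref{cubic}}

\subhead{Proof of Corollary \ref{symmetric}}
We use the reduction of \cite{Ba13}. By John's theorem \cite{Jo48}, a linear image of $P$ lies between the balls of radii $1$ and $\sqrt n$. Each pair of opposite facets of this image bounds a slab $\{x:\ |\langle x,u\rangle|\le1\}$, and $\|u\|\le1$ because the slab contains the unit ball. So the image is $(\alpha,1)$-admissible, and Parts (1) and (2) of Theorem \ref{main} apply. \qed

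\subhead{Proof of Corollary \ref{cubic}}
As in \cite{Ba13}, we consider the convex hull $M\subset\R^E$ of the indicator vectors of the perfect matchings of $G$. For $x\in\R^E$ and $F\subset E$, we write $x(F)=\sum_{e\in F}x(e)$. By the theorem of Edmonds \cite{Ed65}, a vector $x$ lies in $M$ if and only if $x\ge0$, $x(\delta(U))=1$ whenever $|U|=1$, and $x(\delta(U))\ge1$ whenever $|U|$ is odd.

Let $a\in\R^E$ be the vector with all coordinates equal to $1/3$, and let
$$L=\bigl\{y\in\R^E:\ y(\delta(U))=0\ \text{ whenever }\ |U|=1\bigr\}.$$
Then $n=\dim L\ge|E|-|V|=|V|/2$. The polytope $P=M-a$ lies in $L$, and each of its vertices has squared norm
$$R^2=\frac{|V|}2\cdot\frac49+|V|\cdot\frac19=\frac{|V|}3 .$$

We claim that $P$ contains the set
$$K=\bigl\{y\in L:\ y(e)\ge-2/15\ \text{ for all }\ e\in E\bigr\}.$$
Indeed, let $y\in K$ and $x=a+y$, so that $x(e)\ge1/5$ for all $e$. Let $|U|$ be odd, and recall that $|V|$ is even. If $U$ or its complement is a single vertex, then $x(\delta(U))=1$. Otherwise $|\delta(U)|\ge4$. Since $|\delta(U)|$ has the same parity as $3|U|$, in fact $|\delta(U)|\ge5$, and so $x(\delta(U))\ge1$. This proves the claim.

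Within $L$, the set $K$ is given by the inequalities $\langle y,u_e\rangle\le1$, where $u_e$ is $-15/2$ times the orthogonal projection of the $e$-th coordinate vector onto $L$. We discard those $u_e$ that vanish. The trace of the projection equals $n$, so $\sum_e\|u_e\|^2=225n/4$. By \eqref{trace},
$$\ln v(P)\ \ge\ \frac{n^3}{2\cdot(|V|/3)\cdot(225n/4)}=\frac{2n^2}{75|V|}\ \ge\ \frac{|V|}{150}.$$
The vertices of $P$ correspond to the perfect matchings of $G$, and $150\ln2<104$. \qed

\end{document}
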